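\documentclass[12pt]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{{\mathbb{R}^d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\indc}{\mathbf{1}}

\begin{document}

\title[A short proof of large-scale analyticity]{A short proof of large-scale analyticity for periodic elliptic equations}
\author{Claude}
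\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong, Kuusi and Smart that, for uniformly elliptic equations with measurable periodic coefficients, the large-scale~$C^{m,1}$ estimate holds with a constant exponential in~$m$, down to scales of order~$m$. The approximating heterogeneous polynomial is the exact solution which has the same discrete Cauchy data as the given one. Its existence and the error estimate both come from one energy identity at the scale of the period. No estimates on the correctors or on the higher-order homogenized operator are needed.
\end{abstract}


\maketitle

\section{Introduction}

\subsection*{Motivation and informal summary of the argument}
We study weak solutions of
\begin{equation}
\label{e.pde}
-\nabla\cdot \a \nabla u = 0
\end{equation}
in large cubes of~$\Rd$. The coefficient field $\a:\Rd\to\R^{d\times d}$ is measurable, possibly nonsymmetric, and such that, for some $\Lambda\in[1,\infty)$ and all $x,\xi\in\Rd$ and $z\in\Zd$,
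\begin{equation}
\label{e.a}
|\xi|^2\leq \xi\cdot\a(x)\xi,
\qquad
|\a(x)\xi|\leq\Lambda|\xi|
\qquad\mbox{and}\qquad
\a(x+z)=\a(x).
\end{equation}

\smallskip

Since the work of Avellaneda and Lin~\cite{AL1,AL2}, it has been understood that the role of harmonic polynomials for~\eqref{e.pde} is played by the solutions which are polynomials with periodic coefficients. Armstrong, Kuusi and Smart~\cite{AKS} showed that, on scales larger than~$Cm$, those of degree~$m$ approximate a general solution as accurately as Taylor polynomials approximate a harmonic function. This estimate, which they named \emph{large-scale analyticity}, is the basis of the three-ball and doubling inequalities of~\cite{AKS,AKS2,KZZ}. The purpose of this paper is to give a simpler proof of it.

\smallskip

The starting point of~\cite{AKS}, which is also ours, is the observation of Moser and Struwe~\cite{MS} that integer finite differences of a solution are solutions, so that high-order differences are very small. The approximation in~\cite{AKS} is then chosen by matching the cell averages of \emph{all} differences of order at most~$m$. It solves~\eqref{e.pde} only up to a polynomial error, and most of the proof is spent on this error. It is controlled by a Caccioppoli inequality with Gaussian weights, estimates for Hermite polynomials and an iteration over scales. It is then removed by inverting the higher-order homogenized operator with bounds exponential in~$m$. For periodic planar graphs, Bou-Rabee, Cooperman and Ganguly~\cite[Lemma~A.2]{BCG} gave a much shorter version which uses only the difference bounds and Taylor's formula; see also~\cite[Appendix~A]{B}. Their conclusion is weaker: it provides a separate polynomial on each orbit of the lattice, and does not assert that the approximation solves the equation.

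\smallskip

Here we match only the differences which have order at most one in the direction~$e_1$. These are discrete \emph{Cauchy data}, and there are just few enough of them to be matched by an exact solution, so the polynomial error never appears. The equation has to control the remaining differences. For a harmonic function~$w$, the pointwise inequality
\begin{equation}
\label{e.model}
|\nabla\partial_1 w|\leq C\sum_{j=2}^d|\nabla\partial_j w|
\end{equation}
trades a normal derivative for a tangential one. The main new point (Lemma~\ref{l.cell}) is that~\eqref{e.model} remains true for solutions of~\eqref{e.pde}, in~$L^2$ of a cube of fixed size and with differences in place of~$\partial_1$ and~$\partial_j$, up to a term with one more difference. Neither~$m$ nor the size of the domain enters this estimate. The constant in the theorem is exponential in~$m$ because Lemma~\ref{l.cell} is applied at most~$2m+1$ times in succession.

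\subsection*{Statement of the main result}
We set $\N:=\{0,1,2,\ldots\}$ and, for $r>0$,
\begin{equation*}
Q_r:=\left(-\tfrac12r,\tfrac12r\right)^d,
\qquad
\|f\|_{\underline{L}^2(Q_r)}:=r^{-d/2}\|f\|_{L^2(Q_r)},
\qquad
\langle f\rangle:=\int_{Q_1}f.
\end{equation*}
The forward differences are $D_if:=f(\cdot+e_i)-f$ and $D^\alpha:=D_1^{\alpha_1}\cdots D_d^{\alpha_d}$ for $\alpha\in\N^d$. The space of real polynomials of degree at most~$m$ is~$\P_m$, which is~$\{0\}$ if~$m<0$. To a polynomial~$q$ we associate
\begin{equation}
\label{e.psiq}
\psi_q:=\sum_{\alpha\in\N^d}\phi_\alpha\,\partial^\alpha q
\qquad\mbox{and}\qquad
\mathscr{A}q:=\sum_{\alpha\in\N^d}\ahom_\alpha\,\partial^\alpha q.
\end{equation}
Here the periodic functions~$\phi_\alpha$ are the higher-order correctors and the numbers~$\ahom_\alpha$ are the homogenized coefficients. They are characterized in Section~\ref{s.correctors} by the identity $\nabla\cdot\a\nabla\psi_q=\mathscr{A}q$. In the tensor notation of~\cite{AKS}, the first sum reads $\sum_k\nabla^kq:\phi^{(k)}$. The $\a(\cdot)$--harmonic heterogeneous polynomials of degree at most~$m$ form the space
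\begin{equation*}
\A^0_m:=\left\{\psi_q\,:\,q\in\P_m,\ \mathscr{A}q=0\right\},
\end{equation*}
and the Cauchy data are indexed by
\begin{equation*}
I_m:=\left\{\alpha\in\N^d\,:\,|\alpha|\leq m,\ \alpha_1\leq1\right\}.
\end{equation*}

\begin{theorem}[Large-scale analyticity]
\label{t.analyticity}
There is a constant $C(d,\Lambda)<\infty$ with the following property. If $m\in\N$, $R\geq m+1$ and $u\in H^1(Q_R)$ solves~\eqref{e.pde} in~$Q_R$, then there exists $\psi\in\A_m^0$ such that
\begin{equation}
\label{e.main}
\|u-\psi\|_{\underline{L}^2(Q_r)}
\leq
\left(\frac{Cr}{R}\right)^{m+1}\|u\|_{\underline{L}^2(Q_R)},
\qquad\forall r\in[m+1,R].
\end{equation}
If $R\geq16(m+1)$, then we may take~$\psi$ to be the unique $T_mu\in\A_m^0$ satisfying
\begin{equation}
\label{e.match}
\langle D^\alpha T_mu\rangle=\langle D^\alpha u\rangle,
\qquad\forall\alpha\in I_m.
\end{equation}
\end{theorem}

This contains~\cite[Theorem~1.1]{AKS}, which is~\eqref{e.main} for $R\geq2Cm$ and $r\in[Cm,R]$.\footnote{For $m=0$, that statement has to be read with $r\geq1$, the range in which it is proved in~\cite[Lemma~3.4]{AKS}. It fails as $r\to0$: take $d=2$, $R=1$, and $\a(x)=\mathrm{Id}+3|x|^{-2}x\otimes x$ and $u(x)=|x|^{-1/2}x_1$ in~$Q_1$.} The second assertion identifies an approximation which is linear in~$u$ and independent of~$R$. The proof relies only on the Lax--Milgram lemma, the Poincar\'e and Caccioppoli inequalities, and the local boundedness of solutions.

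\smallskip

Several of its ideas are borrowed. Lemma~\ref{l.diff} is essentially~\cite[Lemma~3.1]{AKS}, and the scheme of matching averaged differences at the origin and then applying a discrete Taylor formula is also taken from that paper. Solving for normal derivatives in terms of tangential ones, with the two kinds weighted differently, is the classical mechanism of the Cauchy--Kovalevskaya theorem. Finally, the inequality~\eqref{e.divcurl} behind Lemma~\ref{l.cell} is a local form of the principle that the mean energy is the product of the mean gradient and the mean flux, familiar from Hill's lemma~\cite{H} and from the div-curl lemma of Murat and Tartar~\cite{M}.

\smallskip

Section~\ref{s.correctors} collects the qualitative facts about~$\A_m^0$ that we need. Theorem~\ref{t.analyticity} is proved in Section~\ref{s.analyticity}, and Section~\ref{s.conseq} records what it says about entire solutions.

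\section{Higher-order correctors and heterogeneous polynomials}
\label{s.correctors}

\subsection{Preliminaries}
The letter~$C$ stands for constants in~$[1,\infty)$ which depend only on~$(d,\Lambda)$ and may change at each occurrence. A \emph{solution in~$Q_s$} is a weak solution $w\in H^1(Q_s)$ of~\eqref{e.pde}. For such~$w$ and $0<r<s$, the Caccioppoli inequality and the local boundedness estimate~\cite[Theorem~8.17]{GT} state that
\begin{equation}
\label{e.classical}
\|\nabla w\|_{L^2(Q_r)}\leq\frac{C}{s-r}\|w\|_{L^2(Q_s)}
\quad\mbox{and}\quad
\|w\|_{L^\infty(Q_{s/2})}\leq C\|w\|_{\underline{L}^2(Q_s)}.
\end{equation}
Periodicity gives $D_i(\a\nabla w)=\a\nabla D_iw$, so $D^\alpha w$ is a solution in~$Q_{s-2|\alpha|}$. Writing $D_if=\int_0^1\partial_if(\cdot+te_i)\,dt$, we also have, for every $f\in H^1(Q_{r+2})$,
\begin{equation}
\label{e.Dgrad}
\|D_if\|_{L^2(Q_r)}\leq\|\nabla f\|_{L^2(Q_{r+2})}.
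\end{equation}

\subsection{Higher-order correctors}
For completeness, we recall the classical construction of the coefficients in~\eqref{e.psiq}. We seek $\Zd$--periodic functions $\phi_\alpha\in H^1_{\mathrm{loc}}(\Rd)$, normalized by $\phi_0=1$ and $\langle\phi_\alpha\rangle=0$ for $\alpha\neq0$, and numbers~$\ahom_\alpha$ such that
\begin{equation}
\label{e.exact}
\nabla\cdot\a\nabla\psi_q=\mathscr{A}q
\quad\mbox{for every polynomial}\ q.
\end{equation}
Terms whose index has a negative entry are taken to be zero. By the product rule, $\a\nabla\psi_q=\sum_\alpha\g_\alpha\partial^\alpha q$, where $\g_\alpha:=\a(\nabla\phi_\alpha+\sum_i\phi_{\alpha-e_i}e_i)$. Hence~\eqref{e.exact} is equivalent to
\begin{equation*}
\nabla\cdot\g_\alpha=\ahom_\alpha-\sum_{i=1}^de_i\cdot\g_{\alpha-e_i},
\qquad\forall\alpha\in\N^d.
\end{equation*}
For $\alpha\neq0$, given the correctors of lower order, this is an elliptic equation for~$\phi_\alpha$ on the torus. By the Lax--Milgram lemma, it is solvable precisely when $\ahom_\alpha=\sum_i\langle e_i\cdot\g_{\alpha-e_i}\rangle$, and the solution of mean zero is unique. This determines all the~$\phi_\alpha$ and~$\ahom_\alpha$ by induction on~$|\alpha|$. Since $\g_0=0$, we have $\ahom_\alpha=0$ for $|\alpha|\leq1$, and so~$\mathscr{A}$ maps~$\P_m$ into~$\P_{m-2}$.

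\subsection{Heterogeneous polynomials: counting dimensions}
The next lemma contains everything that we use about~$\A_m^0$.

\begin{lemma}
\label{l.count}
Let $m\in\N$. Every $\psi\in\A_m^0$ solves~\eqref{e.pde} in~$\Rd$ and satisfies $D^\alpha\psi=0$ for $|\alpha|=m+1$. Moreover, $\dim\A_m^0\geq\#I_m$.
\end{lemma}
\begin{proof}
Since the correctors are periodic, $D^\alpha\psi_q=\psi_{D^\alpha q}$. This and~\eqref{e.exact} give the first statement. If $q\neq0$, then some~$D^\alpha q$ is a nonzero constant, and~$D^\alpha\psi_q$ is the same constant. Thus $q\mapsto\psi_q$ is injective and $\dim\A_m^0\geq\dim\P_m-\dim\P_{m-2}$. The right side equals~$\#I_m$, because the multi-indices of order at most~$m$ outside~$I_m$ are those of the form $\beta+2e_1$ with $|\beta|\leq m-2$.
\end{proof}

\section{Large-scale analyticity}
\label{s.analyticity}

The proof of Theorem~\ref{t.analyticity} applies Taylor's formula on the lattice to $u-T_mu$. This requires bounds on the differences of order~$m+1$ everywhere, and on those of lower order near the origin. The first are supplied by the following estimate from~\cite{MS,AKS}.

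\begin{lemma}[Differences of a solution]
\label{l.diff}
Let $n\geq1$ be an integer, $R\geq8n$ and~$u$ be a solution in~$Q_R$. Then, for every $|\alpha|\leq n$,
\begin{equation*}
\|D^\alpha u\|_{L^\infty(Q_{R/4})}
\leq
C\left(\frac{Cn}{R}\right)^{|\alpha|}\|u\|_{\underline{L}^2(Q_R)}.
\end{equation*}
\end{lemma}
\begin{proof}
Set $h:=R/(2n)\geq4$. By~\eqref{e.Dgrad} and the Caccioppoli inequality, every solution~$w$ in~$Q_{s+h}$ satisfies $\|D_iw\|_{L^2(Q_s)}\leq Ch^{-1}\|w\|_{L^2(Q_{s+h})}$. Using this~$|\alpha|$ times yields $\|D^\alpha u\|_{L^2(Q_{R/2})}\leq(C/h)^{|\alpha|}\|u\|_{L^2(Q_R)}$. Now apply the second estimate of~\eqref{e.classical} to~$D^\alpha u$.
\end{proof}

We use Taylor's formula in the following form, in which the equation plays no role.

\begin{lemma}[Discrete Taylor estimate]
\label{l.taylor}
Let $n\geq1$ be an integer, $r\geq n$ and $\theta:=n/(2r)$. Suppose that $f\in L^2(Q_{5r})$ and $A>0$ satisfy
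\begin{equation*}
\left\{
\begin{aligned}
&\|D^\alpha f\|_{L^2(Q_1)}\leq A\theta^{|\alpha|}&&\mbox{if}\ |\alpha|<n,\\
&\|D^\alpha f\|_{L^\infty(Q_{3r})}\leq A\theta^{n}&&\mbox{if}\ |\alpha|=n.
\end{aligned}
\right.
\end{equation*}
Then $\|f\|_{\underline{L}^2(Q_r)}\leq C^nA$.
\end{lemma}
\begin{proof}
The cells $z+Q_1$ with $z\in Z:=\Zd\cap Q_{r+1}$ lie in~$Q_{3r}$ and cover~$Q_r$ up to a null set. For $z\in Z$, let
\begin{equation*}
b(z):=\max\Bigl\{A,\ \max_{|\alpha|<n}\theta^{-|\alpha|}\|D^\alpha f\|_{L^2(z+Q_1)}\Bigr\}.
\end{equation*}
By hypothesis, $b(0)=A$ and $\|D^\alpha f\|_{L^2(z+Q_1)}\leq\theta^{|\alpha|}b(z)$ for all $|\alpha|\leq n$. If $z,z+e_i\in Z$ and $|\alpha|<n$, then the triangle inequality gives
\begin{equation*}
\left|\|D^\alpha f\|_{L^2(z+e_i+Q_1)}-\|D^\alpha f\|_{L^2(z+Q_1)}\right|
\leq\|D_iD^\alpha f\|_{L^2(z+Q_1)}
\leq\theta^{|\alpha|+1}b(z).
\end{equation*}
Hence $|b(z+e_i)-b(z)|\leq\theta b(z)$. As $\theta\leq\frac12$, the ratio of the values of~$b$ at two neighboring points is at most $(1-\theta)^{-1}\leq\exp(2\theta)$. Each point of~$Z$ is joined to the origin by at most~$dr$ steps within~$Z$, so $\|f\|_{L^2(z+Q_1)}\leq b(z)\leq\exp(dn)A$. It remains to square and sum over the at most~$(3r)^d$ cells.
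\end{proof}

We come to the heart of the argument, which takes place at the scale of the period. We abbreviate
\begin{equation*}
[w]:=\|\nabla w\|_{L^2(Q_3)}.
\end{equation*}
The first estimate below quantifies the fact that periodic solutions are constant. The second is the counterpart of~\eqref{e.model}.

\begin{lemma}[Unit-scale estimates]
\label{l.cell}
Every solution~$w$ in~$Q_7$ satisfies
\begin{equation}
\label{e.cell.one}
[w]\leq C\sum_{i=1}^d[D_iw]+C\sum_{i=1}^d|\langle D_iw\rangle|
\end{equation}
and
\begin{equation}
\label{e.cell.two}
[D_1w]\leq C\sum_{i=1}^d[D_iD_1w]+C\sum_{j=2}^d[D_jw].
\end{equation}
\end{lemma}
\begin{proof}
We test the equation with a tent function, whose derivatives are finite differences. Define
\begin{equation*}
\eta(x):=\prod_{j=1}^d(1-|x_j|)_+
\quad\mbox{and}\quad
\eta_i(x):=\indc_{(-1,0)}(x_i)\prod_{j\neq i}(1-|x_j|)_+.
\end{equation*}
Then $\partial_i\eta=\eta_i-\eta_i(\cdot-e_i)$, and both~$\eta_i$ and $\eta_i(\cdot-e_i)$ vanish outside~$Q_2$. For $f\in H^1(Q_3)$, we introduce the mean fluxes $F_i(f):=\int\eta_i\,e_i\cdot\a\nabla f$. By~\eqref{e.a},~\eqref{e.Dgrad} and the Poincar\'e inequality,
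\begin{equation}
\label{e.trivial}
|F_i(f)|+|\langle D_if\rangle|+\|f-\langle f\rangle\|_{L^2(Q_3)}\leq C[f].
\end{equation}

\smallskip

\emph{Step 1.} We show that every solution~$w$ in~$Q_5$ satisfies
\begin{equation}
\label{e.flux}
\sum_{i=1}^dF_i(D_iw)=0
\end{equation}
and
\begin{equation}
\label{e.divcurl}
[w]^2\leq C\sum_{i=1}^d[D_iw]^2+C\sum_{i=1}^d|\langle D_iw\rangle|\,|F_i(w)|.
\end{equation}
Set $g_i:=e_i\cdot\a\nabla w$, so that $D_ig_i=e_i\cdot\a\nabla D_iw$. Testing the equation with~$\eta f$, for $f\in H^1(Q_5)$, gives
\begin{equation}
\label{e.identity}
\int\eta\,\nabla f\cdot\a\nabla w
=-\sum_{i=1}^d\int fg_i\,\partial_i\eta
=\sum_{i=1}^d\int\eta_i\,D_i(fg_i).
\end{equation}
The choice $f=1$ yields~\eqref{e.flux}. Next take $f=w-\langle w\rangle$ and write
\begin{equation*}
D_i(fg_i)=\langle D_iw\rangle\,g_i+\bigl(D_iw-\langle D_iw\rangle\bigr)g_i+f(\cdot+e_i)\,D_ig_i.
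\end{equation*}
By the Cauchy--Schwarz inequality and~\eqref{e.trivial}, the integrals of the last two terms against~$\eta_i$ are bounded by $C[w][D_iw]$. Since $\eta\geq2^{-d}$ in~$Q_1$, ellipticity and~\eqref{e.identity} imply
\begin{equation*}
2^{-d}\|\nabla w\|_{L^2(Q_1)}^2
\leq\sum_{i=1}^d\langle D_iw\rangle F_i(w)+C[w]\sum_{i=1}^d[D_iw].
\end{equation*}
The cube~$Q_3$ consists of~$3^d$ unit cells, and the~$L^2$ norms of~$\nabla w$ on two of them which are adjacent in the direction~$e_i$ differ by at most~$[D_iw]$. Therefore
\begin{equation*}
[w]\leq C\|\nabla w\|_{L^2(Q_1)}+C\sum_{i=1}^d[D_iw].
\end{equation*}
The last two displays and Young's inequality give~\eqref{e.divcurl}.

\smallskip

\emph{Step 2.} The conclusion. To get~\eqref{e.cell.one}, insert $|F_i(w)|\leq C[w]$ into~\eqref{e.divcurl} and use Young's inequality. The same argument, with~\eqref{e.divcurl} applied to~$D_1w$, gives~\eqref{e.cell.two} once we check that, for each~$i$,
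\begin{equation*}
|\langle D_iD_1w\rangle|\,|F_i(D_1w)|\leq C[D_1w]\sum_{j=2}^d[D_jw].
\end{equation*}
By~\eqref{e.trivial}, both factors on the left are at most~$C[D_1w]$, so it is enough to bound one of them by $C\sum_{j\geq2}[D_jw]$. If $i\geq2$, then $|\langle D_iD_1w\rangle|=|\langle D_1D_iw\rangle|\leq C[D_iw]$. If $i=1$, then~\eqref{e.flux} gives $|F_1(D_1w)|\leq\sum_{j\geq2}|F_j(D_jw)|\leq C\sum_{j\geq2}[D_jw]$.
\end{proof}

Repeated use of these two estimates controls a solution with vanishing Cauchy data by its differences of top order.

\begin{lemma}[The discrete Cauchy problem]
\label{l.cauchy}
Let $m\in\N$ and~$v$ be a solution in~$Q_{2m+7}$ such that $\langle D^\alpha v\rangle=0$ for every $\alpha\in I_m$. Then
\begin{equation}
\label{e.cauchy}
\max_{|\alpha|\leq m}\|D^\alpha v\|_{L^2(Q_1)}
\leq C^{m+1}\max_{|\alpha|=m+1}\|D^\alpha v\|_{L^2(Q_4)}.
\end{equation}
Consequently, $\psi\mapsto(\langle D^\alpha\psi\rangle)_{\alpha\in I_m}$ is a bijection from~$\A_m^0$ onto~$\R^{I_m}$.
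\end{lemma}
\begin{proof}
Denote by~$M$ the maximum on the right of~\eqref{e.cauchy}. For $|\alpha|\leq m$, the function~$D^\alpha v$ is a solution in~$Q_7$, and we set $N_\alpha:=[D^\alpha v]$. There are three cases.
\begin{itemize}
\item If $|\alpha|=m$, then $N_\alpha\leq CM$, by~\eqref{e.cell.one} and the Caccioppoli inequality.
\item If $|\alpha|<m$ and $\alpha_1=0$, then every $\alpha+e_i$ belongs to~$I_m$. The means in~\eqref{e.cell.one} for $w=D^\alpha v$ therefore vanish, and $N_\alpha\leq C\sum_iN_{\alpha+e_i}$.
\item If $|\alpha|<m$ and $\alpha_1\geq1$, then~\eqref{e.cell.two} for $w=D^{\alpha-e_1}v$ states that $N_\alpha\leq C\sum_iN_{\alpha+e_i}+C\sum_{j\geq2}N_{\alpha-e_1+e_j}$.
\end{itemize}
Assign to~$\alpha$ the weight $\alpha_1+2(\alpha_2+\cdots+\alpha_d)$, an integer between~$0$ and~$2m$. The last two cases show that, whenever $|\alpha|<m$, we have $N_\alpha\leq CN_\beta$ for some~$\beta$ with $|\beta|\leq m$ and strictly larger weight. Starting from any~$\alpha$, we thus reach the first case in at most~$2m$ steps. Hence
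\begin{equation*}
N_\alpha\leq C^{2m+1}M,\qquad\forall\,|\alpha|\leq m.
\end{equation*}
By~\eqref{e.trivial}, $\|D^\alpha v\|_{L^2(Q_1)}\leq|\langle D^\alpha v\rangle|+CN_\alpha$. The term $|\langle D^\alpha v\rangle|$ is zero if $\alpha=0$ and, by~\eqref{e.trivial} again, is at most~$CN_{\alpha-e_i}$ if $\alpha_i\geq1$. This proves~\eqref{e.cauchy}.

\smallskip

If $v\in\A_m^0$ has vanishing Cauchy data, then $M=0$ by Lemma~\ref{l.count}. By~\eqref{e.cauchy}, the hypotheses of Lemma~\ref{l.taylor} with $n=m+1$ then hold for every $A>0$ and $r\geq n$, so $v=0$. The linear map in the statement is therefore injective, and it is onto because $\dim\A_m^0\geq\#I_m$.
\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{t.analyticity}]
Set $n:=m+1$. We may assume that $\|u\|_{\underline{L}^2(Q_R)}=1$. If $R<16n$, then $\psi=0$ works, since every $r\in[n,R]$ satisfies $r/R\geq\frac1{16}$ and $\|u\|_{\underline{L}^2(Q_r)}\leq16^{d/2}$. So suppose that $R\geq16n$.

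\smallskip

By Lemma~\ref{l.cauchy}, there is a unique $\psi=T_mu\in\A_m^0$ satisfying~\eqref{e.match}. The function $v:=u-\psi$ is a solution in $Q_R\supseteq Q_{2m+7}$ with vanishing Cauchy data, and $D^\alpha v=D^\alpha u$ for $|\alpha|=n$. Since $Q_4\subseteq Q_{R/4}$, Lemma~\ref{l.diff} and then~\eqref{e.cauchy} give
\begin{equation}
\label{e.small}
\max_{|\alpha|=n}\|D^\alpha v\|_{L^\infty(Q_{R/4})}
+\max_{|\alpha|<n}\|D^\alpha v\|_{L^2(Q_1)}
\leq\left(\frac{Cn}{R}\right)^n.
\end{equation}
Let $r\in[n,\frac1{12}R]$ and $\theta:=n/(2r)\leq1$. The right side of~\eqref{e.small} is~$A\theta^n$ with $A:=(2Cr/R)^n$, so Lemma~\ref{l.taylor} applies to~$v$ and yields~\eqref{e.main}.

\smallskip

For $r\in[\frac1{12}R,R]$, it suffices to show that $\|\psi\|_{\underline{L}^2(Q_R)}\leq C^n$. By Lemma~\ref{l.diff} and~\eqref{e.small}, for every $|\alpha|<n$,
\begin{equation*}
\|D^\alpha\psi\|_{L^2(Q_1)}
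\leq\|D^\alpha u\|_{L^2(Q_1)}+\|D^\alpha v\|_{L^2(Q_1)}
\leq C^n\left(\frac{n}{2R}\right)^{|\alpha|}.
\end{equation*}
The differences of~$\psi$ of order~$n$ vanish in~$\Rd$, so the desired bound is Lemma~\ref{l.taylor} with $f=\psi$ and $r=R$.
\end{proof}

\section{Consequences}
\label{s.conseq}

Because~$T_mu$ does not depend on~$R$, it behaves like a Taylor polynomial for entire solutions. We recover at once the Liouville theorem of~\cite{AL2}, together with a convergence statement in the spirit of~\cite[Theorem~1.3]{AKS}.

\begin{corollary}
There exists $\delta(d,\Lambda)>0$ such that the following holds for every solution $u\in H^1_{\mathrm{loc}}(\Rd)$ of~\eqref{e.pde} in~$\Rd$.
\begin{enumerate}
\item[(i)] If $m\in\N$ and $\|u\|_{\underline{L}^2(Q_R)}=o(R^{m+1})$ as $R\to\infty$, then $u=T_mu\in\A_m^0$.
\item[(ii)] If $\|u\|_{\underline{L}^2(Q_R)}=O(\exp(\delta R))$ as $R\to\infty$, then $T_mu\to u$ in $L^2_{\mathrm{loc}}(\Rd)$ as $m\to\infty$.
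\end{enumerate}
\end{corollary}
\begin{proof}
For~(i), fix $r\geq m+1$ and send $R\to\infty$ in~\eqref{e.main}. For~(ii), let $C\geq1$ be the constant in~\eqref{e.main} and set $\delta:=1/(16C)$. Taking $r=n:=m+1$ and $R=16Cn$, we find that $\|u-T_mu\|_{L^2(Q_n)}=O(n^{d/2}16^{-n}\exp(n))$, which tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
S.~Armstrong, T.~Kuusi, and C.~Smart.
\newblock Large-scale analyticity and unique continuation for periodic elliptic equations.
\newblock {\em Comm. Pure Appl. Math.}, 76:73--113, 2023.
\newblock Statements are numbered as in arXiv:2005.01199.

\bibitem{AKS2}
S.~Armstrong, T.~Kuusi, and C.~Smart.
\newblock Optimal unique continuation for periodic elliptic equations on large scales.
\newblock arXiv:2107.14248, 2021.

\bibitem{AL1}
M.~Avellaneda and F.-H. Lin.
\newblock Compactness methods in the theory of homogenization.
\newblock {\em Comm. Pure Appl. Math.}, 40:803--847, 1987.

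\bibitem{AL2}
M.~Avellaneda and F.-H. Lin.
\newblock Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 309:245--250, 1989.

\bibitem{B}
A.~Bou-Rabee.
\newblock Stationary harmonic functions on lattices are constant.
\newblock arXiv:2611.39828, 2026.

\bibitem{BCG}
A.~Bou-Rabee, W.~Cooperman, and S.~Ganguly.
\newblock Unique continuation on planar graphs.
\newblock {\em Discrete Anal.}, Paper No.~16, 2025.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Classics in Mathematics. Springer, Berlin, 2001.

\bibitem{H}
R.~Hill.
\newblock Elastic properties of reinforced solids: some theoretical principles.
\newblock {\em J. Mech. Phys. Solids}, 11:357--372, 1963.

\bibitem{KZZ}
C.~E. Kenig, J.~Zhu, and J.~Zhuge.
\newblock Doubling inequalities and nodal sets in periodic elliptic homogenization.
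\newblock {\em Comm. Partial Differential Equations}, 47:549--584, 2022.

\bibitem{MS}
J.~Moser and M.~Struwe.
\newblock On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus.
\newblock {\em Bol. Soc. Brasil. Mat. (N.S.)}, 23:1--20, 1992.

\bibitem{M}
F.~Murat.
\newblock Compacit\'e par compensation.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 5:489--507, 1978.

\end{thebibliography}

\end{document}
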